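\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[On Uniform and Coarse Geometry at infinity]
{On Uniform and Coarse Geometry at infinity of complex analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an entire complex analytic set which is uniformly homeomorphic at infinity to a complex algebraic set is itself algebraic. This was known for bi-Lipschitz homeomorphisms; here the moduli of continuity are arbitrary. We also prove that a pure $d$-dimensional entire complex analytic set is algebraic if and only if it embeds coarsely into a semialgebraic set of real dimension $2d$. The number $2d$ is optimal. In particular, algebraicity is a coarse invariant among sets of a given dimension. Both results hold for targets definable in an o-minimal structure, and both follow from one criterion about a possibly discontinuous mapping that is controlled at only two scales. As an application, we extend the Bernstein-type theorem for sets that are Lipschitz regular at infinity to H\"older exponents tending to $1$.
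\end{abstract}

\maketitle

\section{Introduction}

A bi-Lipschitz mapping controls distances linearly and at every scale. If one keeps only the small scales, or only the large ones, and allows any rate, one is led to the following two notions.

\begin{definition}
Two sets $X\subset\R^n$ and $Y\subset\R^N$ are {\bf uniformly homeomorphic at infinity} if, for some compact sets $K$ and $\widetilde K$, there is a bijection $\psi\colon X\setminus K\to Y\setminus\widetilde K$ such that $\psi$ and $\psi^{-1}$ are uniformly continuous.
\end{definition}

\begin{definition}
A mapping $\psi\colon X\to Y$, not necessarily continuous, is a {\bf coarse embedding} if for each $t>0$ there is $t'>0$ such that, for all $x,y\in X$,
$$
|x-y|\le t\Rightarrow|\psi(x)-\psi(y)|\le t'\quad\mbox{and}\quad
|\psi(x)-\psi(y)|\le t\Rightarrow|x-y|\le t'.
$$
It is a {\bf coarse equivalence} if, in addition, $Y$ lies within bounded distance of $\psi(X)$. Following \cite{Ro}, we call $\psi$ {\bf uncollapsed} if the second implication holds for just one pair of positive numbers $t,t'$.
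\end{definition}

An entire complex analytic set is a closed analytic subset of $\C^n$. The basic test for its algebraicity is the following affine counterpart of Chow's Theorem.

\begin{theorem}[Stoll--Bishop \cite{St,Bi}]\label{SB}
A pure $d$-dimensional entire complex analytic set $X$ is algebraic if and only if $r^{-2d}\mathcal H^{2d}(X\cap B(0,r))$ is bounded for $r>0$.
\end{theorem}

From it, Sampaio \cite[Theorem 3.1]{S1} deduced that $X$ is algebraic whenever it is bi-Lipschitz homeomorphic at infinity to an algebraic set. Sampaio and da Silva \cite[Corollary 3.10]{SS} allowed the second set to be definable in an o-minimal structure, which also generalizes the o-minimal Chow Theorem of Peterzil and Starchenko \cite{PS}. Florit-Simon \cite{Fl} showed that intrinsic and extrinsic Euclidean volume growth are equivalent for complete connected minimal submanifolds, which gives a version for the inner metric when $X$ is smooth. Other criteria are stated in terms of the tangent cone at infinity (\cite{DR,S1}, and recently work of Nguyen and of Sampaio, see \cite{S3}) or of confinement near a plane \cite{CM}.

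The proofs in \cite{S1,SS} transport a volume bound through the homeomorphism. A uniform homeomorphism or a coarse equivalence gives no control of volume, and it need not induce a mapping between tangent cones.

\begin{question}\label{q1}
Is algebraicity preserved by uniform homeomorphisms at infinity? Is it preserved by coarse equivalences between sets of the same dimension?
\end{question}

We answer both parts affirmatively. Below, ``definable'' refers to any o-minimal structure on the real field, and the dimension of a definable set is its real dimension.

\begin{customthm}{\ref*{chow}}
For a pure $d$-dimensional entire complex analytic set $X\subset\C^n$, the following are equivalent:
\begin{enumerate}
\item $X$ is algebraic;
\item $X$ is uniformly homeomorphic at infinity to a definable set (for instance, to a complex algebraic set);
\item outside a compact set, $X$ admits a uniformly continuous uncollapsed mapping into a definable set of dimension at most $2d$;
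\item $X$ embeds coarsely into a definable set of dimension at most $2d$.
\end{enumerate}
\end{customthm}

This comes from Theorem \ref{two-scales}, in which each of the two implications defining a coarse embedding is required at a single scale. Examples \ref{ex:dim}--\ref{ex:hyp} show that $2d$ cannot be replaced by $2d+1$, that control of only $\psi$ or only $\psi^{-1}$ is not enough, and that ``uncollapsed'' cannot be weakened to ``coarsely finite-to-one''.

The paper \cite{S1} also contains a Bernstein-type theorem, extending \cite{FS}: a pure dimensional entire complex analytic set which is bi-Lipschitz homeomorphic at infinity to a Euclidean space is an affine subspace. For algebraic sets, a H\"older version was obtained in \cite{S2}. Theorem \ref{chow} lets us combine the two. We say that $X$ is {\bf $\alpha$-regular at infinity}, for $0<\alpha\le1$, if there is a homeomorphism $\psi\colon X\setminus K\to\R^k\setminus\widetilde K$, with $K,\widetilde K$ compact, such that both $\psi$ and $\psi^{-1}$ satisfy
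\begin{equation}\label{holder}
|\psi(x)-\psi(y)|\le C\max\{|x-y|^{\alpha},|x-y|^{1/\alpha}\}.
\end{equation}
The hypothesis in \cite{S1} is the case $\alpha=1$.

\begin{customthm}{\ref*{bernstein}}
Let $X\subset\C^n$ be a pure $d$-dimensional entire complex analytic set, $d\ge1$. If $X$ is $\alpha$-regular at infinity for some $\alpha$, then $X$ is algebraic. If this holds for every $\alpha<1$, then $X$ is an affine subspace.
\end{customthm}

No single $\alpha<1$ suffices for the second assertion (Example \ref{ex:curve}).

The main step in the proof of Theorem \ref{two-scales} is a uniform bound for the volume of $X$ in unit balls. If it fails, the volumes of suitable translates of $X$ blow up along a set which, by a theorem of White \cite{Wh}, obeys a maximum principle. An argument in the manner of Ekeland's principle \cite{Ek} lets us translate further until the blow-up set contains a complex $d$-plane. Near a well-chosen point of that plane, the volume is bounded by the degree of a projection. We bound this degree by homology, using a Federer--Fleming projection \cite{FF} in the target. The last step, from the local bound to Euclidean volume growth, is a weighted form of the monotonicity formula and is close in spirit to \cite{Fl}.

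\section{Preliminaries}

Distances are Euclidean, $B(z,r)$ is an open ball, and analytic sets are assumed nonempty. Throughout this section $d\ge1$ and $m=2d$. A \emph{complex $d$-plane} is a $d$-dimensional complex linear subspace $L$, and $\tr_L$ denotes the trace of a real quadratic form restricted to $L$.

\subsection{Volume and degree}

A pure $d$-dimensional entire analytic set $X$ has locally finite volume and minimizes area \cite[5.4.19]{Fe}. Hence
\begin{equation}\label{stat}
\int_X\operatorname{div}_X\zeta\,d\mathcal H^m=0
\end{equation}
for each smooth vector field $\zeta$ defined near $X$ whose support meets $X$ in a compact set. For $\zeta=\nabla v$, the integrand at a regular point $x$ is $\tr_{T_xX}D^2v$.

We write $H_m^{BM}$ for Borel--Moore homology with integer coefficients, and $[X]$ for the fundamental class. Let $W$ be locally compact, $\xi\in H^{BM}_m(W)$, and let $h\colon W\to\R^m$ be continuous. If $D$ is an open ball with $h^{-1}(\overline D)$ compact, the {\bf degree} of $h$ on $\xi$ over $D$ is defined by $h_*(\xi|_{h^{-1}(D)})=\deg\cdot[D]$. It does not change when $D$ is shrunk, nor under homotopies $h_t$ for which all the sets $h_t^{-1}(\overline D)$ lie in one compact set. If $f$ is proper, the degree of $h\circ f$ on $\xi$ is that of $h$ on $f_*\xi$. For a proper holomorphic mapping and the fundamental class, the degree is the number of points in almost every fibre \cite{Ch}.

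\begin{lemma}\label{cover}
Let $\pi\colon\C^n\to\C^d$ be the coordinate projection and $D\subset\C^d$ the unit ball. Let $Y$ be a pure $d$-dimensional closed analytic subset of $\pi^{-1}(D)$ contained in $B(0,H)$, $H\ge1$. If $\pi\colon Y\to D$ has degree $k$, then $\mathcal H^m(Y\cap B(0,1/4))\le c(n,H)\,k$.
\end{lemma}

\begin{proof}
Let $\pi'$ be complex linear with $\|\pi'-\pi\|\le1/(4H)$. Along the linear homotopy from $\pi$ to $\pi'$, the preimage in $Y$ of $\frac12\overline D$ stays in the compact set $Y\cap\pi^{-1}(\frac34\overline D)$. So $\pi'|_Y$ has degree $k$ over $\frac12D$. Since $\pi'(B(0,1/4))\subset\frac12D$, the area formula gives
$$
\int_{Y\cap B(0,1/4)}|\det\nolimits_{\C}(\pi'|_{T_yY})|^2\,d\mathcal H^m(y)\le k\,\mathcal H^m(D).
$$
The average over $\pi'$ of $|\det_\C(\pi'|_L)|^2$ is a positive continuous function of $L$ on the compact Grassmannian. Averaging the inequality proves the lemma.
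\end{proof}

\subsection{Definable sets and cubical grids}

We use three standard properties of definable sets: triangulation, Hardt's triviality theorem, and the uniform bound on the cardinality of the finite members of a definable family \cite{vdD}. We also use the following covering estimate \cite[Chapter 5]{YC}. If $S\subset\R^N$ is definable and $\dim S\le m$, there is $C_S$ such that, for all $w\in\R^N$ and $0<r\le R$,
\begin{equation}\label{entropy}
S\cap B(w,R)\mbox{ is covered by at most }C_S(R/r)^m\mbox{ balls of radius }r.
\end{equation}
The same constant works for all dilates of $S$.

Let $G^k$ be the $k$-skeleton of the unit cubical grid of $\R^N$. Cells are closed, and ``cube'' means an $N$-cell. If $K$ is a subcomplex of $G^m$, then $H_m^{BM}(K)$ is the group of possibly infinite cellular cycles $\sum c_\sigma\sigma$.

\begin{lemma}\label{skeleton}
Let $S\subset\R^N$ be definable with $\dim S\le m<N$. There is $\tau\in(0,1]$, depending only on $C_S$, $m$ and $N$, such that the set $U=\{w:\dist(w,S)\le\tau\}$ admits a continuous mapping $q\colon U\to G^m$ with these properties:
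\begin{enumerate}
\item[(i)] $q(U\cap Q)\subset Q$ for every cube $Q$ (so $q$ is proper);
\item[(ii)] for each $\xi\in H_m^{BM}(U)$, the coefficients of $q_*\xi$ are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set \emph{$C$-thin} if its intersection with each cube is covered by at most $C\rho^{-m}$ balls of radius $\rho$, for every $\rho\in[\tau,1]$. By \eqref{entropy}, $U_N=U$ is $C_N$-thin, with $C_N$ independent of $\tau$.

Suppose that $U_k\subset G^k$ is $C_k$-thin and $k>m$. Choose $\varepsilon_k\in(0,1/4)$ with $C_k\varepsilon_k^{-m}(4\varepsilon_k)^k<2^{-k}$, and assume $\tau\le\varepsilon_k$. In a $k$-cell $\sigma$, the $\varepsilon_k$-neighbourhood of $U_k\cap\sigma$ has volume less than $2^{-k}$. So the concentric cell of side $1/2$ contains a point at distance at least $\varepsilon_k$ from $U_k\cap\sigma$. Project $U_k\cap\sigma$ radially from this point to $\partial\sigma$. These projections have Lipschitz constants bounded in terms of $\varepsilon_k$ and $k$, and they fit together into a continuous mapping $U_k\to G^{k-1}$. Its image $U_{k-1}$ is $C_{k-1}$-thin, with $C_{k-1}$ independent of $\tau$. We may therefore take $\tau=\min_k\varepsilon_k$. The composition $q$ of these mappings satisfies (i).

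For (ii), triangulate definably the one-point compactification of $U$. Then $\xi$ is a finite sum $\sum n_\Delta\Delta$ of oriented $m$-simplices. It is carried by a closed definable set $U'\subset U$ of dimension at most $m$. Let $\sigma$ be an $m$-cell, with interior $\sigma^\circ$. By (i), $q^{-1}(\sigma^\circ)$ lies in the cubes containing $\sigma$, and $q$ is definable on these cubes. By Hardt's theorem, over a suitable small ball in $\sigma^\circ$ the mapping $q|_{U'}$ is a trivial finite covering, possibly empty, whose sheets lie in open $m$-simplices. For $w$ in this ball, the coefficient of $\sigma$ satisfies
$$
|c_\sigma|\le\max|n_\Delta|\cdot\#(U'\cap q^{-1}(w)).
$$
The sets $U'\cap q^{-1}(w)$, for all $\sigma$ and $w$, belong to one definable family. Its parameters are $w$, the position of $\sigma$, and the boundedly many centres of projection in the cubes containing $\sigma$. Hence the finite ones have bounded cardinality.
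\end{proof}

\subsection{The maximum property}

The following notion is a complex version of White's $(m,0)$ sets. The two lemmas below are adapted from \cite{Wh}, and we include their proofs.

\begin{definition}
A closed set $Z\subset\C^n$ has the {\bf maximum property} if, whenever $u$ is smooth near $z\in Z$ and $u|_Z$ has a local maximum at $z$, there is a complex $d$-plane $L$ with $\tr_LD^2u(z)\le0$.
\end{definition}

It suffices to test strict local maxima, since we may subtract $|\cdot-z|^4$ from $u$. The property passes to translates and to subsets that are both open and closed in $Z$. Limits of closed sets are taken in the sense of Kuratowski. Every sequence of closed sets containing $0$ has a subsequence converging to a closed set containing $0$.

\begin{lemma}\label{maxprop}
\begin{enumerate}
\item[(i)] Limits of sets with the maximum property have it too.
\item[(ii)] If $Z$ has the maximum property and a real linear function $\ell$ satisfies $\ell\le0$ on $Z$, then $Z\cap\{\ell=0\}$ has it too.
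\item[(iii)] If $Z\ni0$ has the maximum property and lies in a real linear subspace $V$ with $\dim V\le m$, then $Z=V$ and $V$ is a complex $d$-plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ have a strict local maximum at $z$ on the set under consideration, and let $B$ be a small closed ball centred at $z$. In (i), with $Z_j\to Z$, maximize $u$ on $Z_j\cap B$. In (ii), maximize $u+j\ell$ on $Z\cap B$. In both cases the maximum points $z_j$ tend to $z$. So $\tr_{L_j}D^2u(z_j)\le0$ for some complex $d$-planes $L_j$, and we pass to a limit.

For (iii), let $u|_Z$ have a local maximum at $z$. Apply the definition to $u+j\dist(\cdot,V)^2$ and let $j\to\infty$. We obtain a complex $d$-plane $L\subset V$ with $\tr_LD^2u(z)\le0$. Taking $u=0$ shows that $V$ is a complex $d$-plane, so always $L=V$. If $b\in V\setminus Z$, the function $u=|\cdot-b|^{-m}$ attains its maximum on $Z$. But its Laplacian on $V$ is $2m|\cdot-b|^{-m-2}>0$, a contradiction.
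\end{proof}

\begin{lemma}\label{blowup}
Let $\mu_j$ be the volume measures of pure $d$-dimensional entire analytic sets in $\C^n$, with $\mu_j(B(0,1))\to\infty$. After passing to a subsequence, the set
$$
Z=\{z:\mu_j(B(z,r))\to\infty\mbox{ for all }r>0\}
$$
is closed, is nonempty, and has the maximum property.
\end{lemma}

\begin{proof}
Take a subsequence along which $\mu_j(B)$ converges in $[0,\infty]$ for every ball $B$ with rational centre and radius. Then $Z$ is closed, and $\mu_j$ is bounded on each compact set disjoint from $Z$. In particular $Z\ne\emptyset$.

Suppose that the maximum property fails at $z\in Z$. Then there are $u$ and $r,c,\gamma>0$ such that $u(z)=0$, $\tr_LD^2u\ge c$ on $\overline B(z,r)$ for all complex $d$-planes $L$, and the compact set
$$
F=\{y:r/2\le|y-z|\le r,\ u(y)\ge-\gamma\}
$$
misses $Z$. Let $\vartheta$ be smooth and convex, with $\vartheta=0$ on $(-\infty,-\gamma]$ and $\vartheta'>0$ elsewhere. Let $\chi$ be a smooth function supported in $B(z,r)$ and equal to $1$ on $B(z,r/2)$. Put $v=\chi\cdot\vartheta(u)$. On $B(z,r/2)$ we have $\tr_LD^2v\ge c\,\vartheta'(u)$, and the rest of the support of $v$ lies in $F$. By \eqref{stat},
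$$
c\int_{B(z,r/2)}\vartheta'(u)\,d\mu_j\le m\sup\|D^2v\|\,\mu_j(F).
$$
The right side is bounded and $\vartheta'(u(z))>0$. This contradicts $z\in Z$.
\end{proof}

\section{Algebraicity and Uniform and Coarse Geometry: A Chow-type theorem}

\begin{theorem}\label{two-scales}
Let $S\subset\R^N$ be definable with $\dim S\le2d$. There is a constant $\Lambda=\Lambda(S,d)$ with the following property. Let $X\subset\C^n$ be a pure $d$-dimensional entire complex analytic set. Suppose that there are a mapping $\psi\colon X\to S$ and numbers $\delta,a,M>0$ such that, for all $x,y\in X$,
\begin{align}
|x-y|\le\delta\ &\Rightarrow\ |\psi(x)-\psi(y)|\le a,\label{h1}\\
|\psi(x)-\psi(y)|\le\Lambda a\ &\Rightarrow\ |x-y|\le M.\label{h2}
\end{align}
Then $X$ is algebraic.
\end{theorem}

\begin{proof}
If $d=0$, then $S$ is finite, so $X$ is bounded by \eqref{h2} and hence finite. Let $d\ge1$ and $m=2d$. We may assume $N>m$. Take $\tau$ from Lemma \ref{skeleton} and put $\Lambda=6\sqrt N/\tau$. After dilating $S$ and $\psi$, we may assume $a=\tau$. Let $\mu$ be the restriction of $\mathcal H^m$ to $X$, and set
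$$
\eta=\delta/3,\qquad T=\{z\in\C^n:\dist(z,X)<\eta\}.
$$

The proof has four steps. Claim \ref{model} replaces $\psi$ by a mapping into a cubical complex. Claims \ref{plane} and \ref{noplane} together bound the volume of $X$ in unit balls. Claim \ref{growth} gives the hypothesis of Theorem \ref{SB}.

\begin{claim}\label{model}
There are a subcomplex $K\subset G^m$, continuous mappings $f\colon T\to K$ and $g\colon K\to\C^n$, and a constant $C\ge1$ such that:
\begin{enumerate}
\item[(a)] each ball of radius $R\ge1$ meets at most $CR^m$ cells of $K$;
\item[(b)] $|f(z)-f(z')|\le C$ whenever $z,z'\in T$ and $|z-z'|\le\eta$;
\item[(c)] $|g(f(z))-z|\le C$ on $T$, $\diam g(\sigma)\le C$ for each cell $\sigma$, and $g$ is affine on each simplex of the barycentric subdivision of $K$;
\item[(d)] $f|_X$ is proper, and the coefficients of $f_*[X]$ are at most $C$ in absolute value.
\end{enumerate}
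In particular, $\diam f^{-1}(\sigma)\le3C$ for each cell $\sigma$.
\end{claim}

\begin{proof}[Proof of Claim \ref{model}]
Let $\{\lambda_i\}$ be a locally finite partition of unity on $T$, with $\lambda_i$ supported in $B(x_i,\eta)$ and $x_i\in X$. Put $\widetilde\psi=\sum\lambda_i\psi(x_i)$. If $z\in T$, $x\in X$ and $|z-x|<2\eta$, then \eqref{h1} gives $|\widetilde\psi(z)-\psi(x)|\le\tau$. So $\widetilde\psi$ takes values in the set $U$ of Lemma \ref{skeleton}. The mapping $f=q\circ\widetilde\psi$ satisfies
$$
|f(z)-\psi(x)|\le2\sqrt N
$$
for all such $z$ and $x$. This gives (b). Let $K$ be the smallest subcomplex containing $f(T)$. It lies within distance $3\sqrt N$ of $S$, so \eqref{entropy} gives (a).

Suppose that $f(z)$ and $f(z')$ lie in cells that meet. Choose $x,x'\in X$ at distance less than $\eta$ from $z,z'$. Then $|\psi(x)-\psi(x')|\le6\sqrt N=\Lambda a$, and by \eqref{h2},
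\begin{equation}\label{meet}
|z-z'|\le M':=M+2\eta.
\end{equation}
It follows that $f|_X$ and $\widetilde\psi|_X$ are proper. Lemma \ref{skeleton}(ii), applied to $\xi=\widetilde\psi_*[X]$, gives (d).

For each cell $\sigma$ of $K$, choose $z_\sigma\in T$ such that $f(z_\sigma)$ lies in a cell containing $\sigma$. Let $g$ send the barycentre of $\sigma$ to $z_\sigma$, and extend it affinely over the barycentric subdivision. If $f(z)\in\sigma$, then \eqref{meet} gives $|z-z_{\sigma'}|\le M'$ for every face $\sigma'$ of $\sigma$. Hence $g(\sigma)\subset\overline B(z,M')$. Every cell of $K$ lies in a cell meeting $f(T)$, so (c) follows.
\end{proof}

Call a set $Z\subset\C^n$ {\bf heavy} if, for each finite $F\subset Z$ and all $r,A>0$, there is $x\in\C^n$ with
$$
\mu(B(x+z,r))>A\quad\mbox{for all }z\in F.
$$
Subsets, translates and limits of heavy sets are heavy. Taking $r=\eta$, we see that every finite subset of a heavy set has a translate contained in $T$.

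\begin{claim}\label{plane}
If $\sup_x\mu(B(x,1))=\infty$, then some complex $d$-plane is heavy.
\end{claim}

\begin{proof}[Proof of Claim \ref{plane}]
Lemma \ref{blowup}, applied to translates of $X$, gives a nonempty closed heavy set with the maximum property. Among all such sets, choose one, $Z$, whose real affine span $V$ has the least dimension $\nu$. Translate it so that $0\in Z$. By Lemma \ref{maxprop}(iii), it is enough to prove $\nu\le m$. Suppose that $\nu>m$.

A \emph{chain} is a finite sequence in which consecutive points are at distance less than $\eta$. Let $Z_k(y)$ be the set of points joined to $y$ by a chain in $Z$ with at most $k$ steps. Consider finitely many points of $Z_k(0)$, $k\ge1$, with mutual distances greater than $3C$. Translate them, together with their chains, into $T$. By (b), their images under $f$ lie in a closed ball of radius $Ck$, and no two of the images lie in a common cell. By (a), the number of points is $O(k^m)$. Hence $Z_k(0)$ is covered by $O(k^m)$ balls of radius $4C$.

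Fix $\varepsilon\in(0,1)$. The $(1/\varepsilon)$-neighbourhood of $Z_k(0)$ in $V$ has volume $O_\varepsilon(k^m)$, and $\nu>m$. So for some large $k$ there is $b\in V$ with
$$
|b|<\varepsilon(k-1)\quad\mbox{and}\quad\dist(b,Z_k(0))\ge1/\varepsilon.
$$
For $z\in\bigcup_iZ_i(0)$, let $\kappa(z)$ be the least $i$ with $z\in Z_i(0)$, and put
$$
\Phi(z)=|z-b|+\varepsilon\kappa(z).
$$
Choose $y=y_\varepsilon$ with $\Phi(y)<\inf\Phi+\varepsilon$. Then $\Phi(y)<|b|+\varepsilon<\varepsilon k$. So $y\in Z_k(0)$, and therefore $|y-b|\ge1/\varepsilon$.

Let $e_\varepsilon=(b-y)/|b-y|\in V$, and let $z\in Z_i(y)$. We have $\kappa(z)\le\kappa(y)+i$ and $\Phi(z)>\Phi(y)-\varepsilon$. This gives the first inequality below, and the second follows from the concavity of the square root:
$$
|y-b|-\varepsilon(i+1)\le|z-b|\le|y-b|-\langle z-y,e_\varepsilon\rangle+\frac{|z-y|^2}{2|y-b|}.
$$
Consequently
\begin{equation}\label{half}
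\langle z-y_\varepsilon,e_\varepsilon\rangle\le\varepsilon\,(i+1+i^2\eta^2)\quad\mbox{for all }z\in Z_i(y_\varepsilon).
\end{equation}

Along a sequence $\varepsilon\to0$, we have $Z-y_\varepsilon\to Z'$ and $e_\varepsilon\to e$, where $0\in Z'\subset V$ and $e\in V$ is a unit vector. The set $Z'$ is heavy, and it has the maximum property by Lemma \ref{maxprop}(i). Let $Z''$ be the set of points joined to $0$ by a chain in $Z'$. It is open and closed in $Z'$, so it has both properties too.

Each chain in $Z'$ starting at $0$ is a limit of chains in $Z-y_\varepsilon$ starting at $0$, with the same number of steps. So \eqref{half} gives $\langle\cdot,e\rangle\le0$ on $Z''$. By Lemma \ref{maxprop}(ii), $Z''\cap e^\perp$ is a heavy set with the maximum property. It contains $0$ and lies in $V\cap e^\perp$, which contradicts the minimality of $\nu$.
\end{proof}

\begin{claim}\label{noplane}
No complex $d$-plane is heavy.
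\end{claim}

\begin{proof}[Proof of Claim \ref{noplane}]
Suppose that the complex $d$-plane $P$ is heavy, and let $\pi$ be the orthogonal projection onto $P$. Put $r=\min\{\eta,1\}/4$. Fix an integer $R\geq1$ so large that
\begin{equation}\label{chooseR}
\frac{R^{m+1}}{(4C+3)^m}>C\rho^m,\quad\mbox{where }\rho=C(R/\eta+1)+R+\sqrt N+1.
\end{equation}
Let $\mathcal N$ be a maximal subset of $P\cap B(0,R)$ with mutual distances at least $4C+3$. It has at least $R^m/(4C+3)^m$ points. Enlarge it to a finite $r$-dense subset $F$ of $P\cap B(0,R)$.

Let $A>0$ be arbitrary. Translating $X$, and changing $T$, $f$ and $g$ accordingly, does not affect Claim \ref{model}. Since $P$ is heavy, we may thus assume that $\mu(B(z,r))>A$ for all $z\in F$. Then $T$ contains the $r$-neighbourhood of $P\cap B(0,R)$. We shall bound $A$ by a constant, which is absurd.

\smallskip
\noindent\emph{A fibre with a small component.} Put $h=\pi\circ g$. By (c), $|h\circ f-\pi|\le C$ on $T$. For $p\in\mathcal N$, let $K_p$ be the union of the cells of $K$ that meet $h^{-1}(\overline B(p,C+1))$. Since $h(K_p)\subset\overline B(p,2C+1)$, the subcomplexes $K_p$ are pairwise disjoint. The connected set $f(B(p,r))$ lies in $K_p$. Let $E_p$ be the component of $K_p$ containing it.

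Suppose that every $E_p$ has more than $R$ vertices. The $1$-skeleton of $E_p$ is connected, so at least $R$ of these vertices lie within distance $R+\sqrt N$ of $f(p)$. Applying (b) along the segment $[0,p]\subset T$ gives $|f(p)-f(0)|\le C(R/\eta+1)$. Thus $B(f(0),\rho)$ contains at least $R\cdot\#\mathcal N$ vertices of $K$. This contradicts (a) and \eqref{chooseR}.

Hence, for some $p\in\mathcal N$, the complex $E=E_p$ has at most $R$ vertices, and so at most $3^NR$ cells. By (c), the compact set $X_E=X\cap f^{-1}(E)$ lies in $B(p,H)$, where $H=3C+3^NRC$.

\smallskip
\noindent\emph{The degree over that fibre.} The set $W=K\setminus(K_p\setminus E)$ is open in $K$ and contains $E$. Let $X_W=X\cap f^{-1}(W)$ and $D=P\cap B(p,1)$. On $X_W$, consider the homotopy
$$
h_t=(1-t)\pi+t\,h\circ f,\qquad t\in[0,1].
$$
If $x\in X_W$ and $h_t(x)\in\overline D$, then $|h(f(x))-p|\le C+1$, so $f(x)\in W\cap K_p=E$. Thus all the sets $h_t^{-1}(\overline D)$ lie in the compact set $X_E\subset X_W$. In particular,
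$$
Y:=X_W\cap\pi^{-1}(D)=X_E\cap\pi^{-1}(D)
$$
is open in $X$ and closed in $\pi^{-1}(D)$. It is therefore a pure $d$-dimensional analytic subset of $\pi^{-1}(D)$, and
$$
X\cap B(p,r)\subset Y\subset B(p,H).
$$

Let $k$ be the degree of $\pi\colon Y\to D$. By homotopy invariance, $k$ is the degree of $h$ over $D$ on the restriction of $f_*[X]=\sum c_\sigma\sigma$ to $W$. Only cells of $E$ contribute to it. Each $m$-cell is divided into $2^mm!$ simplices on which $h$ is affine. At a generic point of $D$, each such simplex contributes $0$ or $\pm c_\sigma$. By (d),
$$
k\le2^m\,m!\cdot3^NR\cdot C.
$$
Lemma \ref{cover} now gives $A<\mu(B(p,r))\le c(n,H)\,k$. This bound does not depend on $A$.
\end{proof}

\begin{claim}\label{growth}
The function $s^{-m}\mu(B(0,s))$ is bounded for $s>0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{growth}]
By Claims \ref{plane} and \ref{noplane}, $\sup_x\mu(B(x,1))<\infty$. So $\mu(f^{-1}(\sigma))$ is bounded independently of the cell $\sigma$.

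Let $v\ge0$ be the convolution of $|f|$ with a smooth probability density supported in $B(0,\eta/2)$. It is defined and smooth near $X$. By (b), $|v-|f||\le C$ and $|\nabla v|\le C_1$ there, for some constant $C_1$. By (a), $\mu(\{v\le R\})\le C_2R^m$ for all $R\ge1$. Hence the weight $w=e^{-v/R}$ satisfies
$$
\int w\,d\mu\le C_3R^m,\qquad|\nabla w|\le C_1w/R,
$$
with constants independent of $R\ge1$.

Let $\theta$ be smooth and nonincreasing, with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$. Put $I(s)=\int w\,\theta(|z|/s)\,d\mu(z)$. The vector field $\zeta=w\,\theta(|z|/s)\,z$ satisfies
$$
\operatorname{div}_X\zeta\ge m\,w\,\theta+w\,\theta'\,\frac{|z|}s-\frac{2C_1s}R\,w\,\theta,
$$
where $\theta$ and $\theta'$ are evaluated at $|z|/s$. By \eqref{stat}, $sI'(s)\ge(m-2C_1s/R)I(s)$. So $e^{2C_1s/R}s^{-m}I(s)$ is nondecreasing, and for $s\le R$,
$$
s^{-m}\int_{B(0,s)}e^{-v/R}\,d\mu\le e^{2C_1}R^{-m}I(R)\le e^{2C_1}C_3.
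$$
Letting $R\to\infty$ proves the claim.
\end{proof}

By Claim \ref{growth} and Theorem \ref{SB}, $X$ is algebraic.
\end{proof}

\begin{theorem}\label{chow}
For a pure $d$-dimensional entire complex analytic set $X\subset\C^n$, the following are equivalent:
\begin{enumerate}
\item $X$ is algebraic;
\item $X$ is uniformly homeomorphic at infinity to a definable set;
\item outside a compact set, $X$ admits a uniformly continuous uncollapsed mapping into a definable set of dimension at most $2d$;
\item $X$ embeds coarsely into a definable set of dimension at most $2d$.
\end{enumerate}
\end{theorem}

\begin{proof}
The identity mapping shows that (1) implies (2) and (4).

\medskip
\noindent$(4)\Rightarrow(1)$. Take $\delta=1$. The definition of a coarse embedding gives first $a$ satisfying \eqref{h1} and then $M$ satisfying \eqref{h2}. Apply Theorem \ref{two-scales}.

\medskip
\noindent$(2)\Rightarrow(3)$. Let $\psi\colon X\setminus K\to S\setminus\widetilde K$ be a uniform homeomorphism. It is uncollapsed because $\psi^{-1}$ is uniformly continuous. By triangulation, local dimension is a topological invariant. So $\psi$ takes values in the set $S_{2d}$ of points at which $S$ has local dimension at most $2d$. This set is definable and has dimension at most $2d$.

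\medskip
\noindent$(3)\Rightarrow(1)$. Let $\psi\colon X\setminus K\to S$ be as in (3), and suppose that $|\psi(x)-\psi(y)|\le b$ implies $|x-y|\le M$. Preimages of bounded sets under $\psi$ are then bounded. We first modify $\psi$ so that it is defined on all of $X$.

Choose $R$ with $K\subset B(0,R)$. Choose $r>0$ with $|\psi|\le r$ on the compact set $X\cap\{R\le|x|\le R+1\}$. Let $\beta(w)=w-rw/|w|$ for $|w|\ge r$, and $\beta(w)=0$ otherwise. Define $\psi'=\beta\circ\psi$ where $|x|\ge R$, and $\psi'=0$ where $|x|\le R+1$. Then $\psi'$ is a uniformly continuous mapping from $X$ to the definable set $S'=\beta(S)\cup\{0\}$, and $\dim S'\le2d$.

Suppose that $|\psi'(x)-\psi'(y)|\le b':=\min\{1,b/(1+r)\}$. Then either $x$ and $y$ lie in the bounded set $\{|\psi'|\le2\}$, or both $\psi'(x)$ and $\psi'(y)$ have norm greater than $1$. In the second case $|\psi(x)-\psi(y)|\le(1+r)b'\le b$. In both cases $|x-y|$ is bounded by a constant. So \eqref{h2} holds for $\psi'$ with $a=b'/\Lambda(S',d)$. Uniform continuity gives $\delta$ satisfying \eqref{h1}, and Theorem \ref{two-scales} applies.
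\end{proof}

The next two corollaries answer Question \ref{q1}. The first does not need pure dimension.

\begin{corollary}
If two entire complex analytic sets are uniformly homeomorphic at infinity and one of them is algebraic, then so is the other.
\end{corollary}

\begin{proof}
Let $\psi\colon X\setminus K\to S\setminus\widetilde K$ be a uniform homeomorphism, with $S$ algebraic. Let $X_d$ be the union of the $d$-dimensional components of $X$. The points at which $X$ has local real dimension $2d$ are dense in $X_d$. So $\psi$ maps $X_d\setminus K$ into the closure of $S_{2d}$. By $(3)\Rightarrow(1)$, each $X_d$ is algebraic.
\end{proof}

\begin{corollary}
Let $X$ be a pure $d$-dimensional entire complex analytic set which is coarsely equivalent to a complex algebraic set $Y$. Then $d\le\dim_\C Y$, and equality holds if and only if $X$ is algebraic.
\end{corollary}

\begin{proof}
If $\dim_\C Y<d$, then $X\times\Z\subset\C^{n+1}$ embeds coarsely into $Y\times\R$, whose dimension is less than $2d$. This contradicts Theorem \ref{chow}, since $X\times\Z$ is not algebraic. If $\dim_\C Y=d$, then $X$ is algebraic by the same theorem. Conversely, let $X$ be algebraic. A top-dimensional component of $Y$ embeds coarsely into $X$, and the first argument gives $\dim_\C Y\le d$.
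\end{proof}

We end the section with three examples showing that the hypotheses are needed.

\begin{example}\label{ex:dim}
The set $\C^d\times\Z\subset\C^{d+1}$ is not algebraic, and it embeds isometrically into $\R^{2d+1}$. So the bound $2d$ in (3) and (4) is optimal.
\end{example}

\begin{example}
Let $X=\{y=e^x\}\subset\C^2$. The projection to the $x$-axis is a Lipschitz homeomorphism $X\to\C$. In the other direction, $w\mapsto(\lambda(w),e^{\lambda(w)})$, with $\lambda(w)=\frac{w}{2|w|}\log(1+|w|)$, is a Lipschitz homeomorphism $\C\to X$. So in (2), uniform continuity cannot be dropped in either direction.
\end{example}

\begin{example}\label{ex:hyp}
Let $a_j=2^{3^j}$ and $X=\bigcup_{j\ge1}\{xy=a_j\}\subset\C^2$. This entire curve is not algebraic. The mapping
$$
\psi(x,y)=\frac{\max\{|x|,|y|\}}{|x|+|y|}\,(x+\bar y)
$$
is Lipschitz. On $X$ it equals $x$ where $|x|\ge|y|$, and $\bar y$ elsewhere. The preimage in $X$ of each unit disc $B(w,1)$ is a union of at most four sets of uniformly bounded diameter.

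This is clear for $|w|<4$. Let $|w|\ge4$, and by symmetry consider the part where $|x|\ge|y|$. There $|x-w|<1$ and $a_j\le(|w|+1)^2$. The hyperbolas with $a_j\le|w|$ contribute only points with $|y|\le2$. At most one other hyperbola occurs, and on it $|y-y'|\le|x-x'|$.

So Theorem \ref{chow} cannot be proved by counting unit balls alone.
\end{example}

\section{Some Bernstein-type consequences}

\subsection{H\"older regularity at infinity}

Let $\iota(x)=x/|x|^2$. We use the following result of Sampaio \cite[Theorem 5.1]{S2}. Let $X$ be a complex algebraic set. Suppose that, for each $\gamma\in(0,1)$, some neighbourhood of $0$ in $\iota(X\setminus\{0\})\cup\{0\}$ is bi-$\gamma$-H\"older homeomorphic to a Euclidean ball, with $0$ sent to the centre. Then $X$ is the union of an affine subspace and a finite set.

\begin{theorem}\label{bernstein}
Let $X\subset\C^n$ be a pure $d$-dimensional entire complex analytic set, $d\ge1$. If $X$ is $\alpha$-regular at infinity for some $\alpha$, then $X$ is algebraic. If this holds for every $\alpha<1$, then $X$ is an affine subspace.
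\end{theorem}

\begin{proof}
Condition \eqref{holder} implies uniform continuity, so the first assertion follows from Theorem \ref{chow}.

For the second, let $\psi$ be a homeomorphism as in \eqref{holder}, with $\alpha$ close to $1$. Below, $\lesssim$ hides constants independent of the points. The estimate for $\psi^{-1}$ gives $|x|^\alpha\lesssim|\psi(x)|$ for large $|x|$. For large $|x|\le|y|$, put
$$
t=|x-y|,\qquad s=|\iota(x)-\iota(y)|=\frac{t}{|x||y|},\qquad s'=|\iota(\psi(x))-\iota(\psi(y))|.
$$
If $|y|\ge2|x|$, then $s\ge1/(2|x|)$, and $s'\lesssim|x|^{-\alpha}\lesssim s^\alpha$. If $|y|\le2|x|$, then $t\le3|x|\le6/s$, and
$$
s'\lesssim\frac{\max\{t^\alpha,t^{1/\alpha}\}}{(|x||y|)^\alpha}=s^\alpha\max\{1,t^{1/\alpha-\alpha}\}\lesssim s^{2\alpha-1/\alpha}.
$$
The same argument applies to $\psi^{-1}$. So $\iota\circ\psi\circ\iota$, extended by $0\mapsto0$, is a bi-$(2\alpha-1/\alpha)$-H\"older homeomorphism between neighbourhoods of $0$ in $\iota(X\setminus\{0\})\cup\{0\}$ and in $\R^k$. The exponent tends to $1$ as $\alpha\to1$. Since $X$ is algebraic, the result quoted above applies. The finite set is absent because $X$ has pure positive dimension.
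\end{proof}

\begin{example}\label{ex:curve}
Let $k\ge1$ and $\Gamma_k=\{(t,t^2,\dots,t^{k+1}):t\in\C\}$. Define a homeomorphism $\Gamma_k\to\C$ by sending the point with parameter $t$ to $t(1+|t|)^k$. For two parameters $t,t'$, let $\Delta$ be the distance between the points and $\Delta'$ the distance between their images. Put $r=\max\{1,|t|,|t'|\}$. Then $\Delta'$ is comparable to $r^k|t-t'|$, and $\Delta\lesssim\Delta'$.

If $r\le2$, or if $|t-t'|\le cr$ with $c=c(k)$ small, then $\Delta'\lesssim\Delta$. Otherwise we may assume $|t'|=r$. The identity
$$
t'^k(t-t')=(t^{k+1}-t'^{k+1})-t(t^k-t'^k)
$$
gives $r^k\lesssim\Delta$, and hence $\Delta'\lesssim\Delta^{1+1/k}$.

Thus $\Gamma_k\times\C^{d-1}$ is uniformly homeomorphic and coarsely equivalent to $\C^d$. It is $\frac{k}{k+1}$-regular at infinity, and it is not an affine subspace.
\end{example}

\subsection{Uniform regularity}

By Example \ref{ex:curve}, a set uniformly homeomorphic to $\C^d$ need not be an affine subspace. In low dimensions, a smooth one is still an affine space from the algebraic point of view.

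\begin{corollary}
Let $X\subset\C^n$ be a closed complex submanifold of dimension $d\in\{1,2\}$. If $X$ is uniformly homeomorphic to $\R^{2d}$, then $X$ is the image of a polynomial embedding $\C^d\to\C^n$.
\end{corollary}

\begin{proof}
By Theorem \ref{chow}, $X$ is a smooth affine variety homeomorphic to $\R^{2d}$. For $d=1$ it has genus zero and one puncture, so it is isomorphic to $\C$. For $d=2$, we use Ramanujam's Theorem \cite{Ra}: a smooth affine surface which is contractible and simply connected at infinity is isomorphic to $\C^2$.
\end{proof}

Our argument uses \eqref{h1} for the Euclidean distance, in order to pass to limits of translates. It does not settle the corresponding problem for the inner metric, which we leave open.

\begin{question}
Let $X$ be a connected entire complex analytic set. Suppose that $X$ is uniformly homeomorphic to a complex algebraic set when both carry their inner metrics. Must $X$ be algebraic?
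\end{question}

\end{document}
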